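\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
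\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\e}{\epsilon}
\newcommand{\rs}{{\restriction}}
\renewcommand{\phi}{\varphi}

\title[Outer automorphisms and Martin's Axiom]{Outer automorphisms of the Calkin algebra and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Martin's Axiom, with the continuum equal to any prescribed uncountable regular cardinal, is consistent with the existence of outer automorphisms of the Calkin algebra. In the same model, every corona of a separable \cstar-algebra that is not subhomogeneous has the largest possible number of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $H$ be a separable, infinite-dimensional, complex Hilbert space, and let $\cQ(H)=\cB(H)/\cK(H)$ be its Calkin algebra. Brown, Douglas and Fillmore asked whether $\cQ(H)$ has an outer automorphism (\cite{BDF}). The answer depends on the axioms of set theory, and this note is about the role played in it by Martin's Axiom, MA. We first recall what happens for the Boolean algebra $\cP(\bbN)/\Fin$, which has guided the subject from the start (see \cite{FGVV} for a survey). Throughout, $\fc$ stands for $2^{\aleph_0}$.

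An automorphism of $\cP(\bbN)/\Fin$ is trivial if a bijection between cofinite subsets of $\bbN$ induces it. Rudin obtained $2^{\fc}$ automorphisms from the Continuum Hypothesis, CH (\cite{Rudin}), and Shelah found a model in which all automorphisms are trivial (\cite{Shelah}). Veli\v ckovi\'c derived Shelah's conclusion from MA together with Todorcevic's Open Coloring Axiom, OCA. He also showed that MA and the negation of CH do not suffice (\cite{Vel}). Shelah and Stepr\=ans later proved that these two assumptions are even compatible with an automorphism that is trivial on no infinite set (\cite{SS}).

Much of this picture has been transferred to the Calkin algebra. Phillips and Weaver constructed $2^{\fc}$ automorphisms of $\cQ(H)$ from CH (\cite{PW}), and Farah proved that OCA makes all of them inner (\cite{Farah}). For general coronas, Coskey and Farah obtained $2^{\fc}$ automorphisms from CH when the underlying separable, non-unital algebra is simple or stable (\cite{CF}). Vignati proved that under OCA and MA all isomorphisms between coronas of separable \cstar-algebras have Borel liftings (\cite{Vig}).

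The part that has been missing is the one about MA alone. The hypothesis of \cite{PW} can be weakened to the conjunction of $\fd=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$, where $\fd$ is the dominating number (\cite{Farah}, \cite{CF}). However, every construction of an outer automorphism of $\cQ(H)$ known to us is a recursion of length $\omega_1$ that requires $\fd=\aleph_1$, whereas MA implies $\fd=\fc$. This leaves the question of whether MA and the negation of CH imply that all automorphisms of $\cQ(H)$ are inner. We show that they do not.

\begin{theorem}\label{T.indep}
The existence of an outer automorphism of the Calkin algebra is independent from $\mathrm{ZFC}+\mathrm{MA}+\neg\mathrm{CH}$. In a model of $\mathrm{MA}$ with an outer automorphism, the continuum can be any prescribed uncountable regular cardinal.
\end{theorem}

The new half of Theorem~\ref{T.indep} comes from a forcing construction that deals with all separable \cstar-algebras at once. We write $\cQ(A)$ for the corona of $A$. A \cstar-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite upper bound.

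\begin{theorem}\label{T.main}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. There is a ccc forcing notion which forces $\mathrm{MA}$, $\fc=\kappa$, and the following statement. If $A$ is a separable \cstar-algebra and $\cQ(A)$ is not subhomogeneous, then $\cQ(A)$ has $2^{\fc}$ automorphisms $\alpha$ such that, on every subalgebra of density character less than $\fc$, $\alpha$ is induced by an automorphism of~$A$.
\end{theorem}

The assumption on $\kappa$ cannot be relaxed, since MA implies $\fc^{<\fc}=\fc$. The assumption on $A$ covers the simple and the stable algebras of \cite{CF}, as well as $\bigoplus_n M_n(\mathbb C)$ (see \S\ref{S2.1}). There are only $\fc$ Borel maps, so Theorem~\ref{T.main} shows that for none of these coronas can OCA be dropped from Vignati's theorem.

For the Calkin algebra we can say more. The following is proved at the end of \S\ref{S4}; its second item is the analogue of the theorem of Shelah and Stepr\=ans.

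\begin{corollary}\label{C.Calkin}
In the extension given by Theorem~\ref{T.main}, the Calkin algebra has $2^{\fc}$ automorphisms $\alpha$ with the following two properties.
\begin{enumerate}
\item On every \cstar-subalgebra of $\cQ(H)$ of density character less than $\fc$, $\alpha$ is implemented by a unitary of $\cQ(H)$.
\item If $N\subseteq\cB(H)$ is an infinite-dimensional von Neumann algebra, then no unitary of $\cQ(H)$ implements $\alpha$ on the image of $N$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T.indep}]
The conjunction of OCA, MA and $\fc=\aleph_2$ is consistent relative to ZFC (\cite{Tod}), and by \cite{Farah} it implies that all automorphisms of $\cQ(H)$ are inner. For the other direction, start from a model of the Generalized Continuum Hypothesis. There every uncountable regular $\kappa$ satisfies $\kappa^{<\kappa}=\kappa$, so Corollary~\ref{C.Calkin} applies.
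\end{proof}

Our poset is modelled on the one that Farah, Katsimpas and Vaccaro used to embed an arbitrary \cstar-algebra into $\cQ(H)$ (\cite{FKV}). Their idea is to accompany a finite approximation by a \emph{promise}, an honest representation which shows that the approximation can be continued. A stronger condition may exchange the promise for a nearby one, and Voiculescu's theorem provides enough promises to choose from. Vaccaro used forcing in a similar spirit to produce intertwining unitaries (\cite{Vac}). Here the promises are automorphisms added at earlier stages of an iteration. Voiculescu's theorem serves the opposite purpose: it shows that a promise says very little about operators which appear later.

Unlike the poset of \cite{FKV}, ours is not ccc for arbitrary input. We prove the countable chain condition for the iteration as a whole, by a method that goes back to Laver (\cite{Laver}) and that was used for $\cP(\bbN)/\Fin$ in \cite{SS}.

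Section~\ref{S2} fixes the notation and proves three lemmas on approximate commutants. Section~\ref{S3} explains the plan in the simpler setting of $\cP(\bbN)/\Fin$. The poset, the iteration and the proofs of Theorem~\ref{T.main} and Corollary~\ref{C.Calkin} are in Section~\ref{S4}. We close with some remarks and questions in Section~\ref{S5}.

\section{Preliminaries and notation}\label{S2}

\subsection{\cstar-algebras}\label{S2.1}
The letter $A$ denotes a separable, non-unital \cstar-algebra, $\cM(A)$ its multiplier algebra, and $\pi\colon\cM(A)\to\cQ(A)=\cM(A)/A$ the quotient map. The unit ball of $\cM(A)$ is a Polish space in the strict topology. An automorphism of $A$ extends uniquely to $\cM(A)$, and we use the same letter for the extension. For $A=\cK(H)$ we have $\cM(A)=\cB(H)$, and every automorphism of $A$ has the form $\Ad u$ for a unitary $u\in\cB(H)$.

Let $\cU_A$ be the group of unitaries in $1+A$. It is separable in norm. For $w\in\cU_A$ and $\phi\in\Aut(A)$ we abbreviate $\Ad w\circ\phi$ to $w\cdot\phi$. The notation $F\Subset X$ means that $F$ is a finite subset of $X$. For $F\Subset\cM(A)$ put
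\[
d_F(\phi,\psi)=\max_{a\in F}\|\phi(a)-\psi(a)\|,
\]
and note that $d_F(w\cdot\phi,w\cdot\psi)=d_F(\phi,\psi)$. For $X\subseteq\cM(A)$ we write $\phi\approx_X\psi$ if
\[
\inf_{w\in\cU_A}d_F(w\cdot\phi,\psi)=0\quad\text{for all }F\Subset X.
\]
This is the proper approximate unitary equivalence of Dadarlat and Eilers (\cite{DE}). It is an equivalence relation, and it implies $\phi(a)-\psi(a)\in A$ for all $a\in X$.

By the Amitsur--Levitzki theorem, a \cstar-algebra is subhomogeneous exactly when it satisfies one of the standard polynomial identities. The failure of subhomogeneity is therefore witnessed by countably many elements. It occurs for $\cQ(A)$ if $A$ is stable, since then $\cQ(A)$ contains $\cQ(H)$. It also occurs if $A$ is $\bigoplus_nM_n(\mathbb C)$ or if $A$ is simple.\footnote{Let $A$ be simple. The spectrum of a strictly positive $h\in A$ accumulates at $0$. Functions of $h$ whose supports tend to $0$ thus cut out orthogonal hereditary subalgebras $B_n$ such that $B_n$ contains $n$ orthogonal, non-zero, positive elements. As $B_n$ is simple, its irreducible representations have dimension at least $n$. By Kadison's transitivity theorem, $\prod_nB_n/\bigoplus_nB_n\subseteq\cQ(A)$ satisfies no standard identity.}

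The first lemma is Arveson's quantitative form of Voiculescu's double commutant theorem (\cite{Arv}, \cite{Voi}). We include the short argument.

\begin{lemma}\label{L.Voi}
Let $B$ be a separable, unital \cstar-subalgebra of $\cQ(H)$ and let $b\in\cQ(H)$. There is a projection $y\in\cQ(H)$ which commutes with $B$ and satisfies $\|[y,b]\|\ge\dist(b,B)$.
\end{lemma}

\begin{proof}
We may assume $b\notin B$. Let $C=\mathrm C^*(B,b)$. By the Hahn--Banach theorem there are a unital representation $\sigma$ of $C$ on a separable Hilbert space and unit vectors $\xi,\eta$ such that $\langle\sigma(\cdot)\xi,\eta\rangle$ vanishes on $B$ and equals $\dist(b,B)$ at $b$. The projection $P$ onto the closure of $\sigma(B)\xi$ commutes with $\sigma(B)$, and $\|(1-P)\sigma(b)P\|\ge\dist(b,B)$.

By Voiculescu's theorem, the identity representation of $\pi^{-1}[C]$ is unitarily equivalent, modulo the compact operators, to its direct sum with infinitely many copies of $\sigma\circ\pi$. Let $y$ be the element of $\cQ(H)$ that corresponds to $0\oplus P\oplus P\oplus\cdots$.
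\end{proof}

For general coronas the next lemma will take the place of Lemma~\ref{L.Voi}. Its proof uses a familiar way of making almost central elements, by taking logarithms.

\begin{lemma}\label{L.log}
Let $Q$ be a unital \cstar-algebra that is not subhomogeneous. For every $F\Subset Q$ and $\e>0$ there are a positive contraction $y\in Q$ and a unitary $z\in Q$ such that $\|[y,a]\|<\e$ for all $a\in F$ and $\|[y,z]\|>1/2$.
\end{lemma}

\begin{proof}
We may assume that $F$ consists of $r\ge1$ unitaries and is closed under adjoints. Choose $s>0$ so small that $L=\log(1+2/s)$ satisfies $\log(2r)<\e L$ and $\log(1+1/s)>3L/4$. Then choose $R\in\bbN$ with $2^{-R}<sL/4$. We identify a word $g\in F^n$ with the product of its letters.

Take an irreducible representation $\sigma$ of $Q$ whose dimension exceeds the number of words of length at most $R$. There are unit vectors $\xi$ and $\eta$ such that $\eta\perp\sigma(g)\xi$ for all these words, the empty one included. Kadison's transitivity theorem gives a positive contraction $e\in Q$ with $\sigma(e)\xi=\xi$ and $\sigma(e)\sigma(g)^*\eta=0$ for all these words. It also gives a unitary $z\in Q$ with $\sigma(z)\eta=\xi$. Put
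\[
S=\sum_{n\ge0}(2r)^{-n}\sum_{g\in F^n}geg^*,\qquad y=\frac1L\log(1+S/s).
\]
Then $e\le S\le2$, so $y$ is a positive contraction.

For $u\in F$ we have $uSu^*\le2rS$. The logarithm is operator monotone, hence $uyu^*\le y+\log(2r)/L$. The same holds for $u^*$, and therefore $\|[y,u]\|<\e$. Operator monotonicity also gives $\langle\sigma(y)\xi,\xi\rangle\ge\log(1+1/s)/L>3/4$. On the other hand,
\[
\langle\sigma(y)\eta,\eta\rangle\le\frac{\langle\sigma(S)\eta,\eta\rangle}{sL}\le\frac{2^{-R}}{sL}<\frac14 .
\]
Thus $\|z^*yz-y\|>1/2$.
\end{proof}

Given $F\Subset\cM(A)$, $K\Subset A$ and $\e>0$, call $x\in A$ \emph{$(F,K,\e)$-admissible} if it is a self-adjoint contraction such that $\|[x,a]\|<\e$ for all $a\in F$ and $\|xk\|<\e$ for all $k\in K$.

\begin{lemma}\label{L.cut}
Let $F\Subset\cM(A)$, $K\Subset A$, $b\in\cM(A)$ and $c,\e>0$. Suppose that a self-adjoint contraction $y\in\cQ(A)$ satisfies $\|[y,\pi(a)]\|<\e$ for all $a\in F$ and $\|[y,\pi(b)]\|>c$. Then some $(F,K,\e)$-admissible $x$ satisfies $\|[x,b]\|>c$.
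\end{lemma}

\begin{proof}
Lift $y$ to a self-adjoint contraction $\tilde y$. Let $(e_n)$ be an increasing approximate unit of $A$ that is quasicentral for $F\cup\{b\}$. For $n<m$ put $g=e_m-e_n$ and $x=g\tilde yg$. As $n\to\infty$, uniformly in $m$, we have $\|xk\|\to0$ for $k\in K$, and for $a\in F\cup\{b\}$
\[
\|[x,a]-g[\tilde y,a]g\|\to0,\qquad\limsup\|g[\tilde y,a]g\|\le\|[y,\pi(a)]\|.
\]
So $x$ is admissible once $n$ is large. For fixed $n$ and $m\to\infty$, the elements $g[\tilde y,b]g$ converge strictly to a lift of $[y,\pi(b)]$. The norm is strictly lower semicontinuous, so it suffices to take first $n$ and then $m$ large.
\end{proof}

\subsection{Set Theory and Forcing}\label{S2.2}
Our reference for forcing is \cite{Kunen}, and $p\le q$ means that $p$ is the stronger condition. We use the $\Delta$-System Lemma, the Pressing Down Lemma, and the following standard facts about a finite support iteration $(\bbP_\delta)$. If $\delta$ is a limit ordinal and all earlier stages are ccc, then $\bbP_\delta$ is ccc. If moreover $\cf\delta>\omega$, then every real added by $\bbP_\delta$ is added at an earlier stage.

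A separable \cstar-algebra $A$ of the ground model $V$ is identified with its completion in a forcing extension. Its multipliers and automorphisms are coded by reals. Those that belong to $V$ extend by continuity to the completion, and we write $\cM(A)\cap V$ for the set of old multipliers. Algebraic operations, norms, the values of automorphisms, and membership in $A$ are absolute. A dense subgroup of $\cU_A$ remains dense in every extension, so the relations $\approx_X$ are absolute too.

We shall also use that a Cohen real over $V$ adds, to each non-empty Polish space coded in $V$, a point that belongs to all dense open sets coded in $V$.

\section{The Case of $\cP(\bbN)/\Fin$}\label{S3}

This section is only motivation, and no later proof depends on it.

Let $X_\beta$, for $\beta<\delta$, be an increasing sequence of Boolean subalgebras of $\cP(\bbN)$ containing $\Fin$, and let $\theta_\beta$ be permutations of $\bbN$. Assume that for $\beta<\gamma$ and $F\Subset X_\beta$ some finitely supported permutation $w$ satisfies $w\theta_\beta[a]=\theta_\gamma[a]$ for all $a\in F$. To add a next term $\theta$, one forces with triples $(\beta,w,F)$, where $w$ is finitely supported and $F\Subset X_\beta$. Such a triple declares that $\theta[a]=w\theta_\beta[a]$ for all $a\in F$. The singletons in $F$ fix a finite part of $\theta$, and the promise $w\theta_\beta$ shows that the declarations can be honoured. A stronger condition may change the promise, provided that it keeps the declared values. No condition mentions a set outside $\bigcup_\beta X_\beta$, and this is what eventually makes the resulting automorphism non-trivial.

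Conditions with the same $\beta$ and $w$ are compatible, so the countable chain condition is only in doubt when $\cf\delta=\omega_1$. In that case the sequence might contain an obstruction resembling a Hausdorff gap. The remedy is to make every $\theta_\beta$ generic and to add $\theta$ as soon as the sequence is complete. Suppose that two conditions refer to distant stages $\beta<\beta'$. A condition in the iteration says only finitely much about $\theta_{\beta'}$, so it can be strengthened to steer $\theta_{\beta'}$ towards $\theta_\beta$ on the sets that matter. Proposition~\ref{P.ccc} is the precise, metric version of this argument.

\section{The General Case}\label{S4}

\subsection{The Definition of the Poset}\label{S4.1}
Fix $A$ and a countable dense subgroup $D$ of $\cU_A$. When $A=\cK(H)$, one can take $D$ to consist of finite-rank perturbations of the identity.

\begin{definition}\label{D.tower}
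A \emph{tower} is a sequence $T=(X_\beta,\theta_\beta)_{\beta\in I}$, indexed by a non-empty set of ordinals, such that:
\begin{enumerate}
\item the sets $X_\beta\subseteq\cM(A)$ increase with $\beta$, and $X_\beta\cap A$ is dense in $A$,
\item $\theta_\beta\in\Aut(A)$, and $\theta_\beta\approx_{X_\beta}\theta_\gamma$ whenever $\beta<\gamma$.
\end{enumerate}
We put $X_T=\bigcup_\beta X_\beta$. An automorphism $\theta$ \emph{continues} $T$ if $\theta\approx_{X_\beta}\theta_\beta$ for all $\beta\in I$.
\end{definition}

\begin{definition}\label{D.poset}
Given a tower $T$, let $\bbE_T$ be the set of all tuples
\[
p=(\beta_p,w_p,F_p,\e_p)
\]
where $\beta_p\in I$, $w_p\in D$, $F_p\Subset X_{\beta_p}$, and $\e_p$ is a positive rational. The automorphism $\phi_p=w_p\cdot\theta_{\beta_p}$ is the \emph{promise} of $p$. We let $p\le q$ if
\begin{enumerate}
\item $\beta_p\ge\beta_q$ and $F_p\supseteq F_q$,
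\item $d_{F_q}(\phi_p,\phi_q)\le\e_q-\e_p$.
\end{enumerate}
\end{definition}

The relation $\le$ is reflexive, and it is transitive by the triangle inequality. The poset $\bbE_T$ is the same in every model containing $T$ and $D$. One can always strengthen $p$ while keeping its promise, by enlarging $F_p$ inside $X_{\beta_p}$ and decreasing $\e_p$. In particular, conditions with the same first two coordinates are compatible.

\subsection{Density and the Generic Automorphism}\label{S4.2}

\begin{lemma}\label{L.dense}
If $q\in\bbE_T$, $\beta\in I$ and $\beta\ge\beta_q$, then there is $p\le q$ with $\beta_p=\beta$ and $F_p=F_q$.
\end{lemma}

\begin{proof}
Since $\theta_\beta\approx_{F_q}\phi_q$, some $w\in D$ satisfies $d_{F_q}(w\cdot\theta_\beta,\phi_q)<\e_q/2$. Take $p=(\beta,w,F_q,\e_q/2)$.
\end{proof}

\begin{proposition}\label{P.generic}
If $G\subseteq\bbE_T$ is generic, then in $V[G]$ there is $\theta_G\in\Aut(A)$ which continues $T$ and satisfies
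\begin{equation}\label{E.close}
d_{F_p}(\theta_G,\phi_p)\le\e_p\quad\text{for all }p\in G.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L.dense}, for all $\beta\in I$, $F\Subset X_\beta$ and $\e>0$ the filter $G$ contains a condition $p$ with $\beta_p\ge\beta$, $F_p\supseteq F$ and $\e_p\le\e$. Hence the net $(\phi_p(a))_{p\in G}$ converges in norm for each $a\in X_T$. Its limit $\ell(a)$ is within $\e_p$ of $\phi_p(a)$ whenever $p\in G$ and $a\in F_p$. As $X_T\cap A$ is dense in $A$, the net $(\phi_p)$ converges pointwise on $A$ to an isometric $*$-homomorphism $\theta_G\colon A\to A$.

To see that $\theta_G$ is onto, fix $x\in A\cap V$, $\e>0$ and a condition $q$. Choose $a\in X_{\beta_q}\cap A$ with $\|\phi_q(a)-x\|<\e$. Strengthen $q$, keeping its promise, to $p$ with $a\in F_p$ and $\e_p\le\e$. Then $p$ forces $\|\theta_G(a)-x\|<2\e$. So the range of $\theta_G$ is dense, and $\theta_G\in\Aut(A)$.

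For $a\in X_T$ and $x\in A$ we have $\theta_G(ax)=\lim_p\phi_p(a)\phi_p(x)=\ell(a)\theta_G(x)$. Thus $\theta_G(a)=\ell(a)$, which proves \eqref{E.close}. Finally, $\phi_p\approx_{X_\beta}\theta_\beta$ whenever $\beta_p\ge\beta$. Together with \eqref{E.close} and the first sentence of the proof, this shows that $\theta_G$ continues $T$.
\end{proof}

We now identify multipliers over which the promises have no control.

\begin{definition}\label{D.free}
A multiplier $b$ is \emph{free over} $X\subseteq\cM(A)$ if there is $c>0$ such that, for all $F\Subset X$, $K\Subset A$ and $\e>0$, some $(F,K,\e)$-admissible $x$ satisfies $\|[x,b]\|>c$.
\end{definition}

It is enough to consider sets $K$ taken from a dense subset of $A$. Hence, for a fixed set $X$, freeness persists in forcing extensions.

\begin{lemma}\label{L.free}
\begin{enumerate}
\item Let $A=\cK(H)$ and $X\subseteq\cB(H)$. Every operator outside the \cstar-algebra generated by $X$, $\cK(H)$ and $1$ is free over $X$.
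\item Suppose that $\cQ(A)$ is not subhomogeneous in $V$. Then every extension of $V$ by a Cohen real contains a multiplier that is free over $\cM(A)\cap V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c$ be half the distance from the given operator to that \cstar-algebra. Apply Lemma~\ref{L.Voi} with $B=\mathrm C^*(\pi[F],1)$, and then Lemma~\ref{L.cut}.

(2) Work in $V$, and fix $F\Subset\cM(A)$, $K\Subset A$ and $\e>0$. Let $O$ be the set of all contractions $b\in\cM(A)$ such that $\|[x,b]\|>1/2$ for some $(F,K,\e)$-admissible $x$. For $x\in A$ the map $b\mapsto[x,b]$ is continuous from the strict topology to the norm topology, so $O$ is open in the unit ball.

Let $y,z\in\cQ(A)$ be given by Lemma~\ref{L.log} for $\pi[F]$ and $\e$. By Lemma~\ref{L.cut}, $O$ contains every contraction that lifts $z$. These lifts are strictly dense in the unit ball. Indeed, if $\tilde z$ is one of them, $b_0$ is any contraction, and $(e_n)$ is an approximate unit of $A$, then the contractions
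\[
e_nb_0e_n+(1-e_n^2)^{1/2}\,\tilde z\,(1-e_n^2)^{1/2}
\]
lift $z$ and converge strictly to $b_0$. So $O$ is dense. A point of the unit ball that is Cohen generic over $V$ belongs to all of these sets $O$, and it is therefore free over $\cM(A)\cap V$.
\end{proof}

\begin{proposition}\label{P.move}
Suppose that $b,y\in\cM(A)$ and that $b$ is free over $X_T$. Then $\bbE_T$ forces that $\theta_G(b)-y\notin A$.
\end{proposition}

\begin{proof}
Let $c$ be as in Definition~\ref{D.free}, and fix $0<\tau\le1$ such that $c_0=\tau c-\tau^2\|b\|$ is positive. Let $(e_n)$ be an approximate unit of $A$. It suffices to find, for every $n$ and every condition $q$, some $p\le q$ which forces
\begin{equation}\label{E.far}
\|(\theta_G(b)-y)(1-e_n)\|>c_0/4 .
\end{equation}

Put $\phi=\phi_q$ and $k=\phi^{-1}(e_n)$. For a small $\e>0$, take an $(F_q,\{k,bk\},\e)$-admissible $x$ with $\|[x,b]\|>c$, and let $u=\exp(i\tau x)\in\cU_A$. Since $\|u-1-i\tau x\|\le\tau^2/2$, the element $z=ubu^*-b$ has norm greater than $c_0$. We also have $\|[u,a]\|<\e$ for $a\in F_q$, and
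\[
\|zk\|=\|ub(u^*-1)k+(u-1)bk\|\le(\|b\|+1)\e .
\]
If $\e$ is small enough, then $\psi=\phi\circ\Ad u=\phi(u)\cdot\phi$ therefore satisfies
\[
d_{F_q}(\psi,\phi)<\e_q/2,\qquad\|(\psi(b)-\phi(b))(1-e_n)\|=\|z(1-k)\|>c_0/2 .
\]
Replace $\phi(u)$ in the definition of $\psi$ by an element of $D$ so close to it that both strict inequalities survive. One of $\phi$ and $\psi$, call it $\chi$, then satisfies $\|(\chi(b)-y)(1-e_n)\|>c_0/4$.

Choose a contraction $m\in A$ with $\|(\chi(b)-y)(1-e_n)m\|>c_0/4$, and put $g=\chi^{-1}((1-e_n)m)\in A$. Every $\theta\in\Aut(A)$ satisfies
\[
\|(\theta(b)-\chi(b))(1-e_n)m\|\le\|b\|\,\|\theta(g)-\chi(g)\|+\|\theta(bg)-\chi(bg)\| .
\]
Let $p$ have $\beta_p=\beta_q$ and promise $\chi$. Let $F_p$ consist of $F_q$ and of close approximations to $g$ and $bg$ taken from $X_{\beta_q}\cap A$, and let $\e_p<\e_q/2$ be small. Then $p\le q$, and by \eqref{E.close} the condition $p$ forces \eqref{E.far}.
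\end{proof}

\subsection{The Iteration and the Countable Chain Condition}\label{S4.3}
Fix an uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$; in particular $\kappa$ is regular. We define a finite support iteration $(\bbP_\delta)_{\delta\le\kappa}$ with iterands $\dot\bbQ_\delta$, and write $V_\delta$ for the extension of $V$ by $\bbP_\delta$. Zero and limit ordinals count as even. The definition is made together with the inductive proof that each $\bbP_\delta$ is ccc. Granted this, the usual count of names shows that $\bbP_\delta$ has a dense subset of size at most $\kappa$ and that $\fc\le\kappa$ in $V_\delta$.

\emph{Odd stages.} Here $\bbQ_\delta$ is the product of Cohen forcing with a ccc poset $\bbR_\delta\in V_\delta$ of size less than $\kappa$. The posets $\bbR_\delta$ are chosen by the standard bookkeeping for MA (\cite[proof of Theorem~V.4.1]{Kunen}).

\emph{Even stages.} For each even $\beta<\kappa$ fix a set $\mathcal N_\beta$ of at most $\kappa$ pairs $\nu=(\dot A,(\dot w_n)_{n\in\bbN})$ of $\bbP_\beta$-names. The first entry names a separable, non-unital \cstar-algebra, and the second an enumeration of a dense subgroup $D$ of $\cU_A$. We arrange that every such algebra in $V_\beta$ is named, up to isomorphism.

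A \emph{node of level $\delta$}, for even $\delta<\kappa$, is a triple $t=(\beta,\nu,s)\in V$. Here $\beta\le\delta$ is even, $\nu\in\mathcal N_\beta$, and $s$ is a function from the even ordinals in $[\beta,\delta)$ to $\{0,1\}$. The node is a \emph{root} if $\beta=\delta$. For even $\gamma\in[\beta,\delta]$, let $t|\gamma=(\beta,\nu,s\rs\gamma)$, a node of level $\gamma$. There are at most $\kappa$ nodes on each level.

To each node $t=(\beta,\nu,s)$ of level $\delta$ we attach an automorphism $\theta_t\in V_{\delta+1}$ of the algebra $A$ named by $\nu$. For a root, $\theta_t$ is the identity. Otherwise consider, in $V_\delta$, the sequence
\[
T_t=(X_\gamma,\theta_{t|\gamma})_{\gamma\in[\beta,\delta),\ \gamma\text{ even}},\qquad\text{where }X_\gamma=\cM(A)\cap V_{\gamma+1}.
\]
By induction and Proposition~\ref{P.generic}, this is a tower. Let $\bbQ_\delta$ be the finite support product of the posets $\bbE_{T_t}$, over all nodes $t$ of level $\delta$ other than the roots. Its conditions are functions defined on finite sets of such nodes. Let $\theta_t$ be the automorphism added by the factor $\bbE_{T_t}$.

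Call $p\in\bbP_\eta$ \emph{determined} if the following hold for each even $\gamma\in\supp(p)$.
\begin{enumerate}
\item The condition $p\rs\gamma$ decides the finite set $\dom p(\gamma)$.
\item For each $t\in\dom p(\gamma)$ there are an even $\beta<\gamma$, $n\in\bbN$, a rational $\e$, and a $\bbP_{\beta+1}$-name $\dot F$ for a finite subset of $X_\beta$ such that $p\rs\gamma$ forces $p(\gamma)(t)=(\beta,\dot w_n,\dot F,\e)$. We call $\beta$ the \emph{parent level} of $t$ in $p$.
\item For these $t$ and $\beta$, either $t|\beta$ is a root, or $\beta\in\supp(p)$ and $t|\beta\in\dom p(\beta)$.
\end{enumerate}
Determined conditions are dense, by induction on $\eta$. The only step to check is $\eta=\gamma+1$ with $\gamma$ even. First extend $p\rs\gamma$ to decide the data in (1) and (2). Then extend it to put the finitely many nodes required by (3) into the domains of the corresponding coordinates. Finally, apply the inductive hypothesis.

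We shall need to \emph{raise the parent level} of a node. Suppose that $t\in\dom p(\gamma)$ has the value $(\beta,\dot w_n,\dot F,\e)$, and that $\rho$ is even with $\beta\le\rho<\gamma$. The part of $T_t$ up to $\rho$ belongs to $V_{\rho+1}$. By Lemma~\ref{L.dense}, some extension of $p\rs(\rho+1)$ forces
\[
(\rho,\dot w_{n'},\dot F,\e')\le(\beta,\dot w_n,\dot F,\e)
\]
for a specific $n'\in\bbN$ and a specific rational $\e'$. We can thus strengthen $p$ so that the parent level of $t$ becomes $\rho$, changing nothing above $\rho$ except the value at $t$.

\begin{proposition}\label{P.ccc}
The poset $\bbP_\delta$ is ccc for every $\delta\le\kappa$.
\end{proposition}

\begin{proof}
Limit stages and odd iterands preserve the countable chain condition. So let $\delta$ be even, assume that $\bbP_\delta$ is ccc, and let $p_\xi\in\bbP_{\delta+1}$, for $\xi<\omega_1$, be determined conditions. We may assume that the sets $\dom p_\xi(\delta)$ form a $\Delta$-system with kernel $Z$. If $Z$ is empty, two conditions with compatible restrictions to $\delta$ are compatible. Assume then that $Z$ is not empty.

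Suppose first that $\cf\delta\ne\omega_1$. There is an even $\rho<\delta$ which, for uncountably many $\xi$, bounds the parent levels in $p_\xi$ of all $t\in Z$. Raise these parent levels to $\rho$. For uncountably many $\xi$ the same name $\dot w_n$ then occurs at $t$, for each $t\in Z$. Two of these conditions have compatible restrictions to $\delta$. At each $t\in Z$ their values have the same first two coordinates, so the two conditions are compatible.

Now suppose that $\cf\delta=\omega_1$. Fix a continuous, increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ cofinal in $\delta$. For limit $\xi$, the set $\supp(p_\xi)\cap\delta_\xi$ is bounded below $\delta_\xi$. By the Pressing Down Lemma, a single even $\rho<\delta$ bounds it for stationarily many $\xi$. Increase $\rho$ so that the nodes $t|\rho$, for $t\in Z$, are defined and distinct. After passing to an uncountable set of indices, we have the following:
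\begin{equation}\label{E.blocks}
\text{if $\xi<\eta$, then $\supp(p_\xi)\cap(\rho,\delta)$ lies below $\supp(p_\eta)\cap(\rho,\delta)$.}
\end{equation}

Given $t\in Z$ and $\xi$, follow the parent levels in $p_\xi$ downwards from $t$ for as long as they stay above $\rho$. This gives ordinals
\[
\rho<\gamma_1<\dots<\gamma_k<\gamma_{k+1}=\delta,
\]
where $k\ge0$, the parent level of $t|\gamma_{j+1}$ is $\gamma_j$ for $1\le j\le k$, and that of $t|\gamma_1$ is at most $\rho$. Raise the latter to $\gamma_0=\rho$. Doing so for all $t\in Z$ does not affect \eqref{E.blocks}. Dropping the dots on names, the value of $p_\xi$ at $t|\gamma_j$ now has the form
\[
(\gamma_{j-1},w_j,F_j,\e_j),\qquad1\le j\le k+1,
\]
where each $w_j$ comes from the countable list of names attached to $t$. Thinning out again, we may assume that for each $t\in Z$ neither $k$ nor $(w_1,\dots,w_{k+1})$ depends on $\xi$.

Since $\bbP_{\rho+1}$ is ccc, there are $\xi<\eta$ such that $p_\xi\rs(\rho+1)$ and $p_\eta\rs(\rho+1)$ have a common extension. Adjoin to it the coordinates of $p_\xi$ and $p_\eta$ in $(\rho,\delta)$, which are disjoint by \eqref{E.blocks}. The result is a condition $r\in\bbP_\delta$ below both $p_\xi\rs\delta$ and $p_\eta\rs\delta$. It remains to strengthen $r$ so that it forces $p_\xi(\delta)(t)$ and $p_\eta(\delta)(t)$ to be compatible for every $t\in Z$. The changes made for $t$ involve only nodes $t|\gamma$ with $\gamma>\rho$. Different elements of $Z$ therefore do not interfere, and we may fix one $t$.

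If $k=0$, both values begin with $(\rho,w_1)$ and there is nothing to do. Let $k\ge1$. Keep the notation above for $p_\xi$, and write $\gamma'_j$, $F'_j$, $\e'_j$ for the data of $p_\eta$. Then $\gamma'_0=\gamma_0=\rho$ and $\gamma_k<\gamma'_1$. Put $v_0=1$ and $v_j=w_j\cdots w_1$, and for $0\le j\le k$ let
\[
\sigma_j=v_j^{-1}\cdot\theta_{t|\gamma_j},\qquad\sigma'_j=v_j^{-1}\cdot\theta_{t|\gamma'_j}.
\]
By \eqref{E.close}, for $1\le j\le k$ a condition with the value $(\gamma_{j-1},w_j,F,\e)$ at $t|\gamma_j$ forces $d_F(\sigma_j,\sigma_{j-1})\le\e$. The same holds with primes. Choose a rational $\e>0$ such that $(k+1)\e$ is less than all $\e_j$ and $\e'_j$, and modify $r$ in three steps.

\emph{Step 1.} For $1\le j\le k$, replace the value at $t|\gamma_j$ by
\[
(\gamma_{j-1},\,w_j,\,F_j\cup F'_1,\,\e).
\]
This is a condition because $F'_1\subseteq X_\rho\subseteq X_{\gamma_{j-1}}$. It has the old promise, so it extends the old value. The new values together force
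\begin{equation}\label{E.step1}
d_{F'_1}(\sigma_k,\sigma_0)\le k\e .
\end{equation}

\emph{Step 2.} Replace the value $(\rho,w_1,F'_1,\e'_1)$ at $t|\gamma'_1$ by
\[
(\gamma_k,\,w_1v_k^{-1},\,F'_1\cup F_{k+1},\,\e).
\]
This is a condition because $\gamma_k<\gamma'_1$ and $F'_1\cup F_{k+1}\subseteq X_{\gamma_k}$. The old promise is $w_1\cdot\sigma_0$ and the new one is $w_1\cdot\sigma_k$. All changes in Step~1 took place below $\gamma'_1$, and $k\e\le\e'_1-\e$. So by \eqref{E.step1} the new value is forced to extend the old one. It forces $d_{F_{k+1}}(\sigma'_1,\sigma_k)\le\e$.

\emph{Step 3.} For $2\le j\le k$, replace the value at $t|\gamma'_j$ by
\[
(\gamma'_{j-1},\,w_j,\,F'_j\cup F_{k+1},\,\e).
\]
As in Step~1, this is a condition that extends the old value. Together with Step~2, the new values force
\begin{equation}\label{E.step3}
d_{F_{k+1}}(\sigma'_k,\sigma_k)\le k\e .
\end{equation}

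Now consider the condition
\[
(\gamma'_k,\,w_{k+1},\,F'_{k+1}\cup F_{k+1},\,\e)\in\bbE_{T_t}.
\]
Its promise $v_{k+1}\cdot\sigma'_k$ is that of $p_\eta(\delta)(t)$, so it extends $p_\eta(\delta)(t)$. The promise of $p_\xi(\delta)(t)$ is $v_{k+1}\cdot\sigma_k$. By \eqref{E.step3} and $k\e\le\e_{k+1}-\e$, the modified $r$ forces that it extends $p_\xi(\delta)(t)$ as well. Hence $p_\xi$ and $p_\eta$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Proposition~\ref{P.ccc}, $\bbP_\kappa$ is ccc, and it has a dense subset of size $\kappa$. The odd stages ensure in the usual way that MA and $\fc=\kappa$ hold in $V_\kappa$. The value of $2^\kappa$ is the same in $V$ and in $V_\kappa$.

Work in $V_\kappa$, and let $A$ be separable with $\cQ(A)$ not subhomogeneous. Choose an even $\beta<\kappa$ such that $V_\beta$ contains a code for $A$ and countably many multipliers witnessing that $\cQ(A)$ is not subhomogeneous. Then $\cQ(A)$ is not subhomogeneous in any $V_\gamma$ with $\gamma\ge\beta$. Let $\nu\in\mathcal N_\beta$ name $A$.

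Let $f\in V$ be a function from the even ordinals in $[\beta,\kappa)$ to $\{0,1\}$. For even $\gamma\in[\beta,\kappa)$ write $\theta^f_\gamma$ for the automorphism attached to the node $(\beta,\nu,f\rs\gamma)$. The sequence $(X_\gamma,\theta^f_\gamma)_\gamma$ is a tower and $\bigcup_\gamma X_\gamma=\cM(A)$. Therefore
\[
\alpha_f(\pi(a))=\pi(\theta^f_\gamma(a)),\qquad a\in X_\gamma,
\]
gives a well-defined, injective $*$-endomorphism $\alpha_f$ of $\cQ(A)$. It is onto: as $\theta^f_\gamma\in V_{\gamma+1}$, its inverse maps $X_\gamma$ into $X_\gamma$. A subalgebra of $\cQ(A)$ of density character less than $\kappa$ lies in the closure of $\pi[X_\gamma]$ for some $\gamma$, because $\kappa$ is regular. On that subalgebra $\alpha_f$ is induced by $\theta^f_\gamma$.

It remains to see that $f\ne g$ implies $\alpha_f\ne\alpha_g$. Let $\gamma$ be the first ordinal at which $f$ and $g$ differ. Their nodes $t$ and $t'$ of level $\gamma+2$ are distinct, and $X_{T_{t'}}=X_\gamma=\cM(A)\cap V_{\gamma+1}$. Stage $\gamma+1$ adds a Cohen real over $V_{\gamma+1}$. By Lemma~\ref{L.free}(2), some $b\in V_{\gamma+2}$ is free over $X_\gamma$.

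Let $G_t$ and $G_{t'}$ be the generic filters on the two corresponding factors of $\bbQ_{\gamma+2}$. Then $G_{t'}$ is generic over $V_{\gamma+2}[G_t]$. This model contains $y=\theta_t(b)$, and $b$ is still free over $X_\gamma$ in it. Proposition~\ref{P.move} gives $\theta_{t'}(b)-\theta_t(b)\notin A$. Since $b\in X_{\gamma+2}$, this says that $\alpha_g(\pi(b))\ne\alpha_f(\pi(b))$. There are $2^\kappa$ functions $f$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Calkin}]
Take $A=\cK(H)$ and let $\alpha_f$ be any of the automorphisms just constructed. Item (1) holds because each $\theta^f_\gamma$ is implemented by a unitary of $\cB(H)$.

For (2), let $v\in\cB(H)$ lift a unitary of $\cQ(H)$. Choose orthogonal, non-zero projections $P_n\in N$, for $n\in\bbN$, and unit vectors $\xi_n\in P_n[H]$. Fix a large even $\gamma$ such that $v$, $(P_n)_n$ and $(\xi_n)_n$ belong to $V_{\gamma+1}$. Take a set $Y\subseteq\bbN$ in $V_{\gamma+2}\setminus V_{\gamma+1}$ and put $b=\sum_{n\in Y}P_n\in N$.

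If some $a\in X_\gamma$ satisfied $\|a-b\|<1/2$, then
\[
Y=\{n:\operatorname{Re}\langle a\xi_n,\xi_n\rangle>1/2\}
\]
would belong to $V_{\gamma+1}$. So $b$ lies outside the closure of $X_\gamma$, which is a unital \cstar-algebra containing $\cK(H)$. By Lemma~\ref{L.free}(1), $b$ is free over $X_\gamma$ in $V_{\gamma+2}$. Proposition~\ref{P.move}, applied in that model with $y=vbv^*$, shows that $\theta^f_{\gamma+2}(b)-vbv^*$ is not compact. Hence $\alpha_f(\pi(b))\ne\pi(vbv^*)$.
\end{proof}

\section{Concluding remarks}\label{S5}

The automorphisms of $\cQ(H)$ built here are inner on every separable subalgebra, like those of \cite{PW}. In particular they act trivially on $K$-theory. When $\kappa>\aleph_1$, they show in addition that an outer automorphism need not be detected on any subalgebra of density character $\aleph_1$.

\subsection{Continuing a tower}
The poset $\bbE_T$ is not merely one possible way of continuing a tower. If it fails to be ccc, then no forcing that preserves $\aleph_1$ can do the job.

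\begin{proposition}
For a tower $T$ the following are equivalent.
\begin{enumerate}
\item The poset $\bbE_T$ is ccc.
\item Some automorphism continues $T$ in some forcing extension that preserves~$\aleph_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{P.generic} shows that (1) implies (2). Conversely, let $\theta$ continue $T$ in an extension. For each $p\in\bbE_T$ choose $w(p)\in D$ with $d_{F_p}(w(p)\cdot\theta,\phi_p)<\e_p/2$. Suppose that $w(p)=w(q)=w$. Put $\beta=\max(\beta_p,\beta_q)$, $F=F_p\cup F_q$ and $\e=\min(\e_p,\e_q)/4$, and choose $w'\in D$ with $d_F(w'\cdot\theta_\beta,w\cdot\theta)<\e$. Then $(\beta,w',F,\e)$ extends both $p$ and $q$. So every antichain of $\bbE_T$ is countable in the extension. If $\aleph_1$ is preserved, the same was true in the ground model.
\end{proof}

This is why the iteration continues each tower at the very stage at which the tower is completed. If one of the posets $\bbR_\delta$ came first, it might add an uncountable antichain to $\bbE_T$, and the damage could not be repaired.

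\subsection{Rigidity under Martin's Axiom}
The rigid half of Theorem~\ref{T.indep} is quoted from a model with $\fc=\aleph_2$, while the other half places no restriction on the continuum. Our methods do not answer the following.

\begin{question}
Is $\mathrm{MA}+\fc>\aleph_2$ consistent with all automorphisms of $\cQ(H)$ being inner? Is $\mathrm{MA}+\neg\mathrm{CH}$ consistent with $\cQ(H)$ having an outer automorphism while all automorphisms of $\cP(\bbN)/\Fin$ are trivial?
\end{question}

\subsection{Subhomogeneous coronas}
When $A$ is abelian, $\cU_A$ acts trivially and our towers carry no information. The first case of this kind, $A=c_0$, is handled in \cite{Vel} and \cite{SS} by means of permutations.

\begin{question}
Is $\mathrm{MA}+\neg\mathrm{CH}$ consistent with the corona of every separable, non-unital \cstar-algebra having $2^{\fc}$ automorphisms?
\end{question}

\end{document}
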